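\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\splin}{\text{SL}_2(\mathbb{R})}
\newcommand{\spolin}{\text{SO}_2(\mathbb{R})}
\newcommand{\sys}{\operatorname{sys}}

\title{Forni Subspaces and Xiao's Conjecture in the Principal Stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Forni subspace of an orbit closure in the principal stratum of genus $g$ translation surfaces has dimension at most $g+2$. In particular, the modified Xiao conjecture on the fixed part of a family of Jacobians holds for every Teichm\"uller curve in the principal stratum, in every genus. More generally, we bound the signature of every invariant Hodge subbundle by $g/2+1$. This limits the number of zero Lyapunov exponents that pseudo-unitary monodromy can produce. Weaker bounds are given in all other strata.

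The proof evaluates holomorphic differentials at the cone points and applies subharmonicity along Teichm\"uller discs.
\end{abstract}

\tableofcontents

\section{Introduction}

The Forni subspace of an $\splin$ orbit closure is the part of cohomology on which the Kontsevich-Zorich cocycle acts isometrically. In genus $g \geq 2$, its dimension is at most $2g-2$. Equality holds only for the Eierlegende Wollmilchsau and the Ornithorynque, by the classification begun in \cite{Moller} and finished in \cite{AN}. The general question behind this classification is how large the Forni subspace can be.

For families of curves, this is a question of Xiao. Let $q_f$ be the dimension of the fixed part of the Jacobians of a non-isotrivial family $f$ of genus $g$ curves. Xiao proved that $q_f \leq (5g+1)/6$ in \cite{Xiao}, and conjectured that $q_f \leq (g+1)/2$. Counterexamples appear in \cite{Pirola, AP}. The \emph{modified Xiao conjecture} asserts that $q_f \leq g/2+1$, and it was proven in \cite{BGN} when the general fiber has maximal Clifford index. The analogous bound for the unitary summand of the Hodge bundle, which corresponds to the Forni subspace, is false in general \cite{Lu}. We show that it is true in the principal stratum.

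\begin{theorem}
\label{MainThm}
The Forni subspace of an orbit closure in $\cH(1^{2g-2})$ has real dimension at most $g+2$. In particular, every Teichm\"uller curve in $\cH(1^{2g-2})$ satisfies the modified Xiao conjecture, as does every base change of it.
\end{theorem}

Zero exponents also occur outside the Forni subspace. By \cite{FMZ}, an invariant complex subbundle on which the intersection form has signature $(p,q)$ carries at least $|p-q|$ of them. Theorem \ref{MainThm} is the case $q=0$ of the following theorem. Hodge subbundles are defined in Section \ref{PrelimSect}.

\begin{theorem}
\label{SignatureThm}
Let $E$ be a Hodge subbundle of type $(p,q)$ over an orbit closure in $\cH(m_1,\ldots,m_n)$. Let $M$ be the largest order of a zero, and let $s$ be the sum of those $m_i$ that are at least two. Then
$$|p-q| < \frac{5M-2}{6M}(g-1) + \frac{M+1}{M} \qquad \text{and} \qquad |p-q| < \frac{g+3}{2} + \frac{7s}{12}.$$
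In particular, $|p-q| \leq g/2+1$ in the principal stratum.
\end{theorem}

The first bound gives the modified conjecture at $M=1$ and tends to Xiao's bound $(5g+1)/6$ as $M$ tends to infinity. The second gives $g/2+o(g)$ in every stratum of codimension $o(g)$. Together with \cite{FilipZero}, Theorem \ref{SignatureThm} bounds the total number of zero exponents when two special types of monodromy are absent.

\begin{theorem}
\label{ZeroExpThm}
Let $\cM \subset \cH(1^{2g-2})$ be an orbit closure. Assume that no factor of its monodromy is, up to compact factors, $\mathfrak{su}(a,1)$ in the $k$th exterior power with $2 \leq k \leq a-1$, or $\mathfrak{so}^*(2a)$ with $a \geq 3$ odd. Then at most $g/2+1$ of the exponents $\lambda_1, \ldots, \lambda_g$ vanish.
\end{theorem}

These results fall short of the modified Xiao conjecture, even for Teichm\"uller curves, because we obtain its bound only when all zeros are simple. Theorem \ref{MainThm} is sharp in genus three, but we do not know whether it is sharp in higher genus. The examples in Section \ref{ExampleSect} show that linear growth is the correct order in all three theorems.

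The closest earlier work is \cite{YuZuo}, where Yu and Zuo evaluate differentials at the zeros of $\omega$ to bound the Harder-Narasimhan slopes of the Hodge bundle over a Teichm\"uller curve. We use the same idea. For a Teichm\"uller curve in the principal stratum, our key estimate, Proposition \ref{KeyProp}, can be deduced from their bound. Here we replace degrees of bundles by averages over hyperbolic circles as in \cite{ForniDev}, so that the estimate holds for measurable subbundles over any orbit closure. We then apply it to the smaller Hodge component of each complex summand and compare the result with the formula of \cite{EKZ}.

\section{Definitions and Previous Results}
\label{PrelimSect}

\subsection{Geometry of the Hodge Bundle}

\noindent \textbf{Orbit Closures}: Let $\cM$ be an $\splin$ orbit closure of unit area translation surfaces in $\cH(m_1,\ldots,m_n)$, where $g \geq 2$ and every $m_i \geq 1$. By \cite{EM, EMM}, $\cM$ is the support of an ergodic affine probability measure $\nu$. We pass to connected finite covers of $\cM$ whenever it is convenient, without changing notation. For $x \in \cM$, let $\sys(x)$ be the length of a shortest saddle connection.

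\

\noindent \textbf{Teichm\"uller Discs}: Fix $x=(X,\omega) \in \cM$. For $\tau \in \bH$ with imaginary part $y$, the form
$$\omega_\tau = \text{Re}(\omega) + \tau \, \text{Im}(\omega)$$
is holomorphic for a unique complex structure $X_\tau$, and it has area $y$. The pairs $(X_\tau,\omega_\tau)$ form a holomorphic family. The surface $x_\tau=(X_\tau, y^{-1/2}\omega_\tau)$ lies in the orbit of $x$, and this identifies $\bH$ with $\spolin \backslash \splin$. Let $\Delta = 4y^2 \partial_\tau \partial_{\bar \tau}$ be the hyperbolic Laplacian. Note that $\Delta \log y=-1$.

\

\noindent \textbf{Hodge Subbundles}: Let $H$ be the flat bundle with fiber $H^1(X,\bC)$. The flat Hermitian form
$$Q(a,b)=\frac{\sqrt{-1}}{2}\int_X a \wedge \bar b$$
is positive on $H^{1,0}$ and negative on $H^{0,1}$, and these two spaces are orthogonal. All orthogonal complements are taken with respect to $Q$.

\begin{definition}
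A \emph{Hodge subbundle} of \emph{type} $(p,q)$ is a measurable $\splin$-invariant complex subbundle $E \subset H$ such that $E=E^{1,0} \oplus E^{0,1}$, where $E^{1,0}=E \cap H^{1,0}$ has rank $p$ and $E^{0,1}=E \cap H^{0,1}$ has rank $q$.
\end{definition}

The splitting says that $E$ is preserved by the Hodge star operator, which is a closed condition. Hence, along almost every Teichm\"uller disc, $E$ is constant and splits at every point. If $E$ is a Hodge subbundle, then so are $E^\perp$ and $\bar E$, and $\bar E$ has type $(q,p)$. The \emph{tautological bundle} $T=\bC \omega \oplus \bC \bar \omega$ is a Hodge subbundle of type $(1,1)$.

\

\noindent \textbf{Curvature}: The spaces $E^{1,0}_\tau$ form a holomorphic bundle over $\bH$, because they are the kernels of the holomorphic maps $E \rightarrow H/H^{1,0}_\tau$, which have constant rank. Let $G(\tau)$ be the Gram matrix of a holomorphic frame with respect to $Q$. Define an $\spolin$-invariant measurable function on $\cM$ by
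$$\Phi_E(x_\tau) = -\Delta \log \det G(\tau).$$
It does not depend on the frame, and it is additive over orthogonal direct sums. The frame $\omega_\tau$ shows that $\Phi_T=1$.

\

\noindent \textbf{Forni Subspace}: The \emph{Forni subspace} $F \subset H^1(X,\bR)$ is the largest $\splin$-invariant subbundle on which the cocycle preserves the Hodge norm. It is preserved by the Hodge star operator \cite{AEM}. Both the Hodge inner product and the intersection form are invariant on $F$, so the Hodge star operator on $F$ commutes with the cocycle. Therefore, $F^{1,0}$ is a Hodge subbundle of type $(\frac{1}{2}\dim_{\bR} F, 0)$.

\subsection{Results on Lyapunov Exponents}

Let $\lambda_1 \geq \cdots \geq \lambda_g \geq 0$ be the top $g$ exponents of the Kontsevich-Zorich cocycle with respect to $\nu$. The following was proven in \cite{ForniDev}. The formula for the sum is due to Kontsevich.

\begin{theorem}[Forni]
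\label{KFThm}
We have $1=\lambda_1>\lambda_2$. Furthermore, $\Phi_H \leq g$ and
$$\lambda_1+\cdots+\lambda_g=\int_{\cM} \Phi_H \, d\nu.$$
\end{theorem}

The next theorem is \cite[Thm. 1]{EKZ}. Its regularity hypothesis always holds by \cite{AMY}.

\begin{theorem}[Eskin-Kontsevich-Zorich]
\label{EKZThm}
We have
$$\lambda_1+\cdots+\lambda_g = \kappa + \frac{\pi^2}{3}c_{area}(\cM), \qquad \kappa = \frac{1}{12}\sum_{i=1}^n \frac{m_i(m_i+2)}{m_i+1},$$
where the Siegel-Veech constant $c_{area}(\cM)$ is positive.
\end{theorem}

We also need the following consequence of \cite[$\S$ 5]{EskinMasur}.

\begin{lemma}[Eskin-Masur]
\label{SysLem}
The function $1/\sys$ is integrable with respect to $\nu$.
\end{lemma}

The last result is used only for Theorem \ref{ZeroExpThm}. It combines \cite{FilipSS} with the main theorems of \cite{FilipZero}.

\begin{theorem}[Filip]
\label{FilipThm}
On a finite cover of $\cM$, the bundle $H$ is an orthogonal direct sum of flat, strongly irreducible Hodge subbundles. The number of zero exponents of each summand is the dimension of the zero restricted weight space of its monodromy group. A summand has zero exponents only if its monodromy is compact or, up to compact factors, is $\mathfrak{su}(a,b)$ in the standard representation or its dual, $\mathfrak{su}(a,1)$ in an exterior power, or $\mathfrak{so}^*(2a)$ with $a$ odd in the standard representation.
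\end{theorem}

\section{The Curvature of a Hodge Subbundle}

\begin{lemma}
\label{CurvLem}
Every Hodge subbundle satisfies $\Phi_E=\Phi_{\bar E}$ and $0 \leq \Phi_E \leq g$.
\end{lemma}

\begin{proof}
Fix $x \in \cM$, which corresponds to $\tau_0=\sqrt{-1}$. Choose bases of $E^{1,0}$ and $E^{0,1}$ at $x$ that are orthonormal for $Q$ and $-Q$, respectively. The space $E^{1,0}_\tau$ is a maximal positive subspace of $E$. Hence, it is the graph of a holomorphic $q \times p$ matrix $Z(\tau)$ with $Z(\tau_0)=0$. In the resulting frame, $\det G=\det(I-Z^*Z)$, and so
$$\Phi_E(x)=4\,\text{tr}\left(Z'(\tau_0)^*Z'(\tau_0)\right) \geq 0.$$
The space $E^{0,1}_\tau$ is the orthogonal complement of $E^{1,0}_\tau$ in $E$, so it is the graph of $Z^*$. Its conjugate $(\bar E)^{1,0}_\tau$ is the graph of the transpose of $Z$. Transposition does not change the trace above, which proves that $\Phi_E=\Phi_{\bar E}$. Finally, $\Phi_E+\Phi_{E^\perp}=\Phi_H \leq g$ and both terms are non-negative.
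\end{proof}

\section{Evaluation at the Zeros}

Throughout this section, $E \subset T^\perp$ is a Hodge subbundle of type $(p,q)$ with $p \geq 1$. We construct a function on $\cM$ whose Laplacian along Teichm\"uller discs controls $\Phi_E$.

\subsection{The Evaluation Determinant}

Near the $i$th zero of $\omega$, there is a coordinate $\zeta$, unique up to a root of unity, in which $\omega=\zeta^{m_i}\,d\zeta$. Expand a holomorphic differential as
$$\alpha=\sum_{k \geq 1} a_{i,k}(\alpha)\,\zeta^{k-1}\,d\zeta.$$
Let $J$ be the set of pairs $(i,k)$ with $1 \leq k \leq m_i$. Define the \emph{weight} of $j=(i,k) \in J$ to be $w_j=k/(m_i+1)$. The Hermitian form
$$P(\alpha,\beta)=\sum_{j \in J} a_j(\alpha)\overline{a_j(\beta)}$$
does not depend on the choice of coordinates. Let $N(x)$ be the determinant of $P$ with respect to $Q$ on $E^{1,0}$. Rotating $\omega$ multiplies each $a_j$ by a number of modulus one, so $N$ is $\spolin$-invariant.

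\begin{lemma}
\label{IntegrableLem}
The function $N$ is positive, and $\max(\log N,0)$ is integrable.
\end{lemma}

\begin{proof}
Suppose that $\alpha \in E^{1,0}$ and $P(\alpha,\alpha)=0$. Then $\alpha$ vanishes to order at least $m_i$ at the $i$th zero, for every $i$. Thus, $\alpha/\omega$ is a holomorphic function, and it is constant. Since $\alpha$ is orthogonal to $\omega$, we have $\alpha=0$. Hence, $N>0$.

Let $\rho=\sys(x)/2$. The open flat ball of radius $\rho$ about the $i$th zero is an embedded cone. It is given by $|\zeta|<R$, where $R^{m_i+1}=(m_i+1)\rho$. Integrating $|\alpha|^2$ over this ball gives, for $k \leq m_i$,
$$Q(\alpha,\alpha) \geq \frac{\pi R^{2k}}{k}|a_{i,k}(\alpha)|^2 \geq \frac{\pi \min(1,\rho^2)}{2g}|a_{i,k}(\alpha)|^2.$$
Therefore, $N \leq C\max(1,\sys^{-2p})$, where $C$ depends only on $g$. The claim follows from Lemma \ref{SysLem}.
\end{proof}

For $\mu>0$, let
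$$e(\mu)=\sum_{j \in J}\max(w_j-\mu,0).$$

\begin{lemma}
\label{SubharmLem}
For every $\mu>0$ and almost every $x$, the function $\tau \mapsto \log N(x_\tau)$ is smooth and satisfies
$$\Delta \log N(x_\tau) \geq \Phi_E(x_\tau)-\mu p-e(\mu).$$
\end{lemma}

\begin{proof}
Let $\alpha_1(\tau),\ldots,\alpha_p(\tau)$ be a local holomorphic frame of $E^{1,0}$ with Gram matrix $G$. First take coefficients with respect to the unnormalized form $\omega_\tau$. Its zeros have constant orders and are holomorphic sections of the family. The coordinate $\zeta$ is an $(m_i+1)$st root of $(m_i+1)\int \omega_\tau$, where the integral starts at the zero, so it can be chosen holomorphically in $\tau$. Hence, the matrix $\left(a_j(\alpha_\ell(\tau))\right)$ is holomorphic. For $I \subset J$ of cardinality $p$, let $D_I(\tau)$ be the corresponding minor, and let $w(I)=\sum_{j \in I}w_j$.

Replacing $\omega_\tau$ by $y^{-1/2}\omega_\tau$ multiplies $\zeta$ by $y^{-1/(2m_i+2)}$, and so it multiplies $a_j$ by $y^{w_j/2}$. Let $b=\mu p+e(\mu)$. By the Cauchy-Binet formula,
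$$N(x_\tau)=\frac{y^b}{\det G(\tau)}\sum_I y^{w(I)-b}|D_I(\tau)|^2.$$
We have $w(I) \leq b$ by the definition of $e(\mu)$. Since $-\log y$ is subharmonic, each term of the sum is either identically zero or has subharmonic logarithm. Sums of functions with subharmonic logarithm have the same property, and the sum is positive by Lemma \ref{IntegrableLem}. The lemma follows by taking logarithms and applying $\Delta$.
\end{proof}

\subsection{Averaging Over Circles}

\begin{proposition}
\label{KeyProp}
If $E \subset T^\perp$ is a Hodge subbundle of any type $(p,q)$, then for every $\mu>0$,
$$\int_{\cM}\Phi_E\,d\nu \leq \mu \min(p,q)+e(\mu).$$
\end{proposition}

\begin{proof}
By Lemma \ref{CurvLem}, we may replace $E$ by $\bar E$ and assume that $p \leq q$. If $p=0$, then $\Phi_E=0$, so assume that $p \geq 1$. Let $h=\log N$, $h^+=\max(h,0)$, and $\varphi=\Phi_E-\mu p-e(\mu)$. The function $\varphi$ is bounded by Lemma \ref{CurvLem}. We must show that its integral is not positive.

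For an $\spolin$-invariant function $\psi$, let $A_r\psi(x)$ be the mean of $\psi(x_\tau)$ over the hyperbolic circle of radius $r$ about $\sqrt{-1}$. This is an average of translates of $\psi$ by elements of $\splin$. Hence, $A_r$ preserves integrals and does not increase the supremum norm. Green's formula and Lemma \ref{SubharmLem} give
\begin{equation}
\label{GreenEq}
A_rh^+(x)-h(x) \geq A_rh(x)-h(x) \geq \int_0^r\frac{1}{\sinh t}\int_0^t A_u\varphi(x)\sinh u\,du\,dt.
\end{equation}

Assume by contradiction that $\int \varphi\,d\nu=2\delta>0$. Since $h$ is finite, there exists $C>0$ such that the set $K=\{h \geq -C\}$ satisfies $\nu(\cM \setminus K)\,\|\varphi\|_\infty \leq \delta$. Then $\int_K A_u\varphi\,d\nu \geq \delta$ for every $u$. Integrating (\ref{GreenEq}) over $K$ yields
$$\int_{\cM} h^+\,d\nu+C \geq \delta\int_0^r\tanh(t/2)\,dt.$$
The left side is finite by Lemma \ref{IntegrableLem} and does not depend on $r$. The right side tends to infinity with $r$, which is a contradiction.
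\end{proof}

\section{Bounds on the Signature and the Forni Subspace}

\begin{proof}[Proof of Thm. \ref{SignatureThm}]
The decomposition $H=E \oplus E^\perp$ is invariant, and the exponent $\lambda_1$ is simple by Theorem \ref{KFThm}. Thus, the Oseledets line of $\lambda_1$, which is a line in $T$, lies in one of the two summands. By $\splin$-invariance, that summand contains all of $T$. If it is $E$, replace $E$ by $E \cap T^\perp$. This does not change $p-q$. After conjugating if necessary, we may assume that $E \subset T^\perp$ and $p \geq q$.

Let $E'$ be the orthogonal complement of $E$ in $T^\perp$. It has type $(g-1-p,\,g-1-q)$. By Theorems \ref{KFThm} and \ref{EKZThm} and Proposition \ref{KeyProp},
$$\kappa-1<\int_{\cM}(\Phi_E+\Phi_{E'})\,d\nu \leq \mu q+\mu(g-1-p)+2e(\mu).$$
Hence, for every $\mu>0$,
\begin{equation}
\label{MasterEq}
p-q<g-1-\frac{\kappa-1-2e(\mu)}{\mu}.
\end{equation}

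First take $\mu=M/(M+1)$, so that $e(\mu)=0$. Since $(m+2)/(m+1)$ decreases with $m$ and $\sum m_i=2g-2$, we have
$$\kappa \geq \frac{(g-1)(M+2)}{6(M+1)}.$$
Substituting this into (\ref{MasterEq}) proves the first inequality.

Next take $\mu=1/2$. A zero of order $m$ contributes $(m-1)/8$ to $e(1/2)$ if $m$ is odd, and $m^2/(8m+8)$ if $m$ is even. Thus, $e(1/2) \leq s/8$. A simple zero contributes $1/8$ to $\kappa$, and a zero of order $m$ contributes at least $m/12$. Thus,
$$\kappa \geq \frac{2g-2-s}{8}+\frac{s}{12}=\frac{g-1}{4}-\frac{s}{24}.$$
Substituting these into (\ref{MasterEq}) proves the second inequality.

In the principal stratum, $s=0$. The integer $2(p-q)$ is less than $g+3$, so it is at most $g+2$.
\end{proof}

\begin{proof}[Proof of Thm. \ref{MainThm}]
Theorem \ref{SignatureThm} applied to $F^{1,0}$ gives $\dim_{\bR}F \leq g+2$.

Let $f$ be the family of curves over a finite, possibly ramified, cover of a Teichm\"uller curve in the principal stratum. The cohomology of the fixed part is a flat subspace of dimension $2q_f$ with constant Hodge structure. It is fixed by a finite index subgroup of the orbifold fundamental group of the Teichm\"uller curve. Hence, on a finite unramified cover, its $(1,0)$-part is a Hodge subbundle of type $(q_f,0)$. By Theorem \ref{SignatureThm}, $q_f \leq g/2+1$.
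\end{proof}

\begin{proof}[Proof of Thm. \ref{ZeroExpThm}]
Write $H=\bigoplus E_j$ as in Theorem \ref{FilipThm}, and let $E_j$ have type $(p_j,q_j)$. We claim that $E_j$ has at most $|p_j-q_j|$ zero exponents. By the hypothesis, there are only two cases in which it has any.

If the monodromy of $E_j$ is compact, then $Q$ is definite on $E_j$ by Schur's lemma, and the claim is clear. Otherwise, $E_j$ is the tensor product of the standard representation of $\mathfrak{su}(a,b)$, or its dual, with a unitary representation of some rank $c$. Its zero restricted weight space has dimension $c|a-b|$. By Schur's lemma, $Q$ is proportional to the tensor product of the invariant Hermitian forms, so $|p_j-q_j|=c|a-b|$. This proves the claim.

Let $z$ be the number of vanishing exponents among $\lambda_1,\ldots,\lambda_g$. Then $H$ has $2z$ zero exponents. Since $\sum (p_j-q_j)=0$, the claim gives
$$2z \leq \sum_j|p_j-q_j|=2\sum_{p_j>q_j}(p_j-q_j).$$
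The theorem follows by applying Theorem \ref{SignatureThm} to the sum of those $E_j$ with $p_j>q_j$.
\end{proof}

\section{Examples}
\label{ExampleSect}

The first example consists of cyclic covers in the spirit of \cite{FMZ}. It shows that the constant $1/2$ in the principal stratum case of Theorem \ref{SignatureThm} cannot be lowered past $1/3$.

\begin{example}
Let $A$ and $B$ be coprime squarefree polynomials of degrees $4k$ and $2k-2$, respectively. The curve $v^4=A(u)$ has genus $g=6k-3$. The form $\omega=B(u)\,du/v^2$ has a simple zero over each root of $A$ and four simple zeros over each root of $B$. This accounts for all $12k-8$ zeros. The automorphism $v \mapsto \sqrt{-1}\,v$ sends $\omega$ to $-\omega$, so it persists under $\splin$. On a finite cover of this locus, its eigenspaces are Hodge subbundles.

The holomorphic forms $u^a\,du/v$ and $u^a\,du/v^3$ span spaces of dimensions $k-1$ and $3k-1$, which lie in conjugate eigenspaces. Thus, there is a Hodge subbundle with $|p-q|=2k=g/3+1$, and at least $g/3+1$ of the exponents $\lambda_1,\ldots,\lambda_g$ vanish. For $k=1$, this is the Eierlegende Wollmilchsau. Its Forni subspace has dimension four, which is the largest value that Theorem \ref{MainThm} allows in genus three.
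\end{example}

The second example pulls back a fixed cover of the sphere, as in \cite{GH}. It shows that the Forni subspace itself can grow linearly in the principal stratum.

\begin{example}
Let $Y \rightarrow \bP^1$ be a Galois cover of degree $d$ that is branched exactly over $0$, $1$, and $\infty$, with all ramification indices equal to four. Such covers exist for arbitrarily large $d$ because the triangle group of type $(4,4,4)$ is infinite and residually finite. The genus of $Y$ is $1+d/8$.

Let $X_t$ be the normalized fiber product of $Y$ with the torus $v^2=u(u-1)(u-t)$. It is connected because the torus is branched over $t$ and $Y$ is not. The map from $X_t$ to the torus has ramification index two over three of the $2$-torsion points and is unramified elsewhere. Hence, the pull-back of $du/v$ has $3d/2$ simple zeros and generates a Teichm\"uller curve in genus $g=1+3d/4$. The Jacobian of $Y$ is a fixed isogeny factor, so $q_f \geq (g+5)/6$.
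\end{example}

\end{document}
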